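\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\title[Nonlocal inverse problems with data at points]{The Calder\'on problem for nonlocal operators with data at one, two and three points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how small the observation set can be in the anisotropic Calder\'on problem for fractional powers of a smooth second order elliptic operator. The manifold, the operator, the domain and a bounded potential are determined, up to the natural gauge, by the Taylor series of the exterior Dirichlet-to-Neumann kernel at one point of the diagonal. They are also determined by its values on a suitable convergent sequence of points and, on a closed manifold, by its Taylor series at the three pairs formed from any three points. No analyticity is assumed. The proof reduces the problem to a Gel'fand problem with data at a single point, which we solve. Two points are not enough, and neither are two disjoint open sets. In every dimension $n\ge2$ we construct nonisometric tori whose fractional, heat and wave kernels agree between two such sets. The construction also gives a counterexample for the hyperbolic Dirichlet-to-Neumann map with data on disjoint parts of the boundary.
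\end{abstract}

\maketitle

\section{Introduction and Statement of the Results}

Calder\'on \cite{Ca} asked whether the conductivity $\gamma$ of a body can be found from the boundary voltages and currents of the solutions of $\operatorname{div}(\gamma\nabla u)=0$. For smooth scalar conductivities in dimensions $n\ge3$ the answer is yes \cite{SU}. An anisotropic conductivity can at best be found up to a change of variables, and a solution of this problem for smooth metrics has recently been announced \cite{OAI}.

The nonlocal version began with \cite{GSU}, where the potential in $(-\Delta)^a+q$ was recovered from exterior measurements. Ghosh and Uhlmann \cite{GU} considered the fractional power $\cL^a$ of an unknown elliptic operator and reduced its recovery to the local problem. The smooth anisotropic nonlocal problem has since been solved directly \cite{FGKU,FGKRSU,FKU2}. In these results the sources fill an open set and so do the detectors. Moreover, the two sets either coincide or are joined by a region in which the operator is known.

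We examine both restrictions. Open sets turn out to be unnecessary, since countably many numbers measured at one point or at three points determine everything. On the other hand, uniqueness can fail when sources and detectors lie in two separate open sets.

Let $(M,g)$ be a smooth, connected, complete Riemannian manifold without boundary, of dimension $n\geq2$, with a smooth positive density $\mu$. Let
\begin{equation}\label{L}
\cL=(d+\mathrm ib)^*(d+\mathrm ib)+c\qquad\text{in }L^2(M,\mu),
\end{equation}
where $b$ is a smooth real one-form and $c$ is a smooth real function bounded from below. We assume that $\cL\ge0$ and fix $0<a<1$. This class contains $-\Delta_g$. For $M=\R^n$ and $\mu=dx$ it contains the operators of \cite{GU} with smooth coefficients.

\medskip
\paragraph{\bf Nonlocal equation}
Let $\Omega\subset M$ be a bounded open set, equal to the interior of its closure, with $\Omega_e:=M\setminus\overline\Omega\neq\emptyset$. Let $V\in L^\infty(\Omega)$ be complex valued. For $f\in C_c^\infty(\Omega_e)$ consider
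\begin{equation}\label{ext}
(\cL^a+V)u=0\ \text{ in }\Omega,\qquad u=f\ \text{ in }\Omega_e .
\end{equation}
We assume throughout that the only energy solution for $f=0$ is $u=0$. This is automatic if $V\geq0$. The case $\Omega=\emptyset$ is allowed.

\medskip
\paragraph{\bf Nonlocal Cauchy data}
The exterior Dirichlet-to-Neumann map is $\Lambda f=\cL^au|_{\Omega_e}$. Its kernel $\Lambda(x,y)$ with respect to $\mu$ is smooth for $x\ne y$. It is the response at $x$ to a point source at $y$. When $\Omega=\emptyset$ it is the kernel of $\cL^a$.

\medskip
\paragraph{\bf (A) Nonlocal inverse problem}
Which values or derivatives of $\Lambda(x,y)$ suffice to determine $M$, $\cL$, $\Omega$ and $V$?

\medskip
\paragraph{\bf (B) Local inverse problem}
Let $H_t(x,y)$ be the kernel of $e^{-t\cL}$. Do its Taylor series at a single point $(p,p)$, for $t>0$, determine $M$ and $\cL$?

\medskip
We compare two sets of objects $(M_j,g_j,\mu_j,\cL_j,\Omega_j,V_j)$, $j=1,2$, with the same $a$. To locate the measurements, we identify a smooth manifold $O$ with an open subset of each exterior $M_j\setminus\overline{\Omega_j}$. The notation $u\sim_pv$ means that $u$ and $v$ have the same Taylor series at $p$. For differential operators it refers to their coefficients.

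A \emph{gauge transformation} is a pair $(\Phi,\kappa)$, where $\Phi:(M_1,g_1)\to(M_2,g_2)$ is an isometry and $\kappa\in C^\infty(M_2)$ vanishes nowhere, such that
\begin{equation}\label{gauge}
Uu=\kappa\,(u\circ\Phi^{-1})\ \text{ is unitary from }L^2(\mu_1)\text{ to }L^2(\mu_2),\qquad U\cL_1=\cL_2U .
\end{equation}
It is \emph{trivial at} $p\in O$ if $\Phi\sim_p\mathrm{id}$ and $\kappa\sim_p1$.

Call $E\subset O$ \emph{thick at} $p\in O$ if every smooth function that vanishes on $E$ near $p$ vanishes to infinite order at $p$. Removing finitely many points does not affect this property. Two examples show how weak it is.
\begin{itemize}
\item A sequence $x_k\to p$ is thick at $p$ if the directions $(x_k-p)/|x_k-p|$, taken in a chart, are dense in the sphere. Indeed, the lowest Taylor term of a function vanishing at all $x_k$ would vanish on the sphere.
\item A set that is not covered by countably many smooth hypersurfaces is thick at one of its points. Indeed, suppose that a real function $f$ vanishes on $E$ near $p\in E$ and that $\partial_e^lf(p)\neq0$ for some direction $e$. Then near $p$ the set $E$ lies in the hypersurfaces $\{\partial_e^kf=0\ne\partial_e^{k+1}f\}$, $k<l$. In particular, sets of positive measure and sets of Hausdorff dimension greater than $n-1$ are thick at some point.
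\end{itemize}

Our first main result answers (A) for such data.

\begin{Theorem}\label{main}
Let $p\in O$, and suppose that one of the following holds.
\begin{enumerate}
\item[(i)] \emph{One point.} We have $\cL_1=\cL_2$ and $\mu_1=\mu_2$ near $p$. The difference $\Lambda_1-\Lambda_2$, which is then smooth near $(p,p)$, vanishes to infinite order at $(p,p)$.
\item[(ii)] \emph{A thick set.} We have $\cL_1\sim_p\cL_2$, and $\Lambda_1(x,y)=\Lambda_2(x,y)$ for all distinct $x,y$ in a set $E\subset O$ that is thick at $p$.
\item[(iii)] \emph{Three points.} The manifolds $M_j$ are compact, and $p_1=p$, $p_2$, $p_3$ are distinct points of $O$ with $\cL_1\sim_{p_i}\cL_2$. The difference $\Lambda_1-\Lambda_2$ vanishes to infinite order at $(p_1,p_2)$, $(p_1,p_3)$ and $(p_2,p_3)$.
\end{enumerate}
Then there is a gauge transformation $(\Phi,\kappa)$, trivial at $p$, such that
\[
\Phi(\Omega_1)=\Omega_2,\qquad V_1=V_2\circ\Phi .
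\]
In case {\rm(ii)} $\Phi$ fixes every point of $E$, and in case {\rm(iii)} it fixes $p_1,p_2,p_3$.
\end{Theorem}

In cases (ii) and (iii) the operator need not be known on any open set. The hypothesis $\cL_1\sim_p\cL_2$ in (ii) holds as soon as the coefficients agree at the points of $E$.

We prove Theorem \ref{main} by reducing (A) to (B). Earlier solutions of Gel'fand's problem use data on open subsets of the manifold or of a hypersurface, so we also have to solve (B).

\begin{Theorem}\label{gelfand}
If $H^{(1)}_t\sim_{(p,p)}H^{(2)}_t$ for all $t>0$, then there is a gauge transformation that is trivial at $p$. In particular, a closed smooth Riemannian manifold is determined by its eigenvalues and the Taylor series, at one point, of an orthonormal basis of eigenfunctions.
\end{Theorem}

Our second main result shows that three points cannot be replaced by two, or even by two open sets. The failure is not a gauge effect, because the manifolds are not isometric.

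\begin{Theorem}\label{two}
Let $n\geq2$, let $N$ be a flat torus or a closed Euclidean ball of dimension $n-1$, and let $M=S^1\times N$. There are nonisometric smooth metrics $g_1,g_2$ on $M$, arbitrarily close to a flat metric in $C^\infty$, and nonempty open sets $W,\widetilde W$ with disjoint closures on which $g_1=g_2$, such that
\begin{equation}\label{same}
\phi(-\Delta_{g_1})f=\phi(-\Delta_{g_2})f\quad\text{in }\widetilde W
\end{equation}
for all $f\in L^2(W)$ and all bounded Borel functions $\phi$. If $\partial M\neq\emptyset$, the Dirichlet condition is imposed. Moreover:
\begin{enumerate}
\item[(a)] If $N$ is a torus, the heat kernels, the wave kernels and the kernels of $(-\Delta_{g_j})^a$ agree on $\widetilde W\times W$. For $n\geq3$ there are also nonisometric tori with a nonempty domain $\Omega$ for which $\Lambda_1=\Lambda_2$ between two open subsets of $\Omega_e$.
\item[(b)] If $N$ is a ball, the hyperbolic Dirichlet-to-Neumann maps with sources on $W\cap\partial M$ and observations on $\widetilde W\cap\partial M$ agree for all time.
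\end{enumerate}
\end{Theorem}

Thickness cannot be omitted from Theorem \ref{main}(ii) either. Proposition \ref{hyp} shows that data on a hypersurface need not even determine the topology.

\subsection{Corollaries of Theorem \ref{main}}
Assume in this subsection that (i), (ii) or (iii) holds. In each case $\Omega$ and $V$ are recovered along with the coefficients.

\subsection*{Recovering a Riemannian metric}
For $\cL_j=-\Delta_{g_j}$ the theorem determines the manifold up to isometry. For instance, take $\Omega=\emptyset$. Then a complete manifold is determined by the Taylor series of its metric at $p$ and the values of the kernel of $(-\Delta_g)^a$ at pairs of points from a single sequence tending to $p$, chosen as above.

\subsection*{Anisotropic and isotropic conductivities}

\begin{Theorem}\label{cond}
Let $M_j=\R^n$, $\mu_j=dx$ and $\cL_j=-\operatorname{div}(A_j\nabla)$, where the matrices $A_j$ are smooth, real, symmetric, bounded and uniformly positive. Then
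\[
\det D\Phi=1,\qquad A_2\circ\Phi=D\Phi\,A_1\,(D\Phi)^\top .
\]
If $A_j=\gamma_jI$, then $\Phi=\mathrm{id}$ and $\gamma_1=\gamma_2$.
\end{Theorem}

\begin{proof}
The formula for $A_2$ says that $\Phi$ is an isometry for $g_j=A_j^{-1}$. Comparing lower order terms in \eqref{gauge} shows that $\nabla\kappa/\kappa$ is real and $\cL_2\kappa=0$. Since $\kappa(p)=1$, the function $\kappa$ is a positive entire solution. It is constant by the Harnack inequality \cite{Mo}, so $\Phi$ preserves volume. In the isotropic case, taking determinants gives $\gamma_2\circ\Phi=\gamma_1$. Hence $\Phi$ is a Euclidean isometry, and it is the identity because $\Phi\sim_p\mathrm{id}$.
\end{proof}

\subsection*{Recovering the lower order terms}
Let $\cL_j=-(\nabla+\mathrm ib_j)^2+c_j$ on $\R^n$. Again $\Phi$ is a Euclidean isometry, so $\Phi=\mathrm{id}$ and $|\kappa|=1$. Therefore $db_1=db_2$ and $c_1=c_2$.

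\medskip
We now compare with earlier work. For open observation sets, the metric of a closed manifold was recovered in \cite{Fe,FGKU}. Complete manifolds were treated in \cite{CO} and exterior data in $\R^n$ in \cite{FGKRSU}. The metric and a potential were recovered together in \cite{FKU1}, under geometric assumptions, and in \cite{FKU2} without them. When the leading part is known, a potential is determined by one input observed on an open set \cite{GRSU}, or by an open set of inputs observed at one point \cite{HL}. Theorem \ref{main} needs an open set on neither side, and its leading part is unknown.

Several ideas in the proof are borrowed. The passage from fractional data to moments of a heat flow is from \cite{GU,FGKU}. Our separation of two such flows is in the spirit of the entanglement principle of \cite{FKU1}. The linear algebra in case (iii) is the three-set argument of Lassas and Oksanen \cite{LO1}, applied to Taylor series. The last step is the Runge argument of \cite{GSU}. Theorem \ref{gelfand} builds on the boundary control method \cite{Be,BK,KKL,HLOS} and on the unique continuation theorems of Tataru \cite{Ta} and Lebeau \cite{Le}. The new difficulty is that only one family of concentric balls is available, and Lemma \ref{loc} deals with this.

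For the wave equation with data on disjoint sets, uniqueness is known when the sets touch \cite{LO1}, and under lower bounds for eigenfunctions \cite{LO2,LNOY}. To our knowledge it was open whether any such hypothesis is needed to determine the metric up to isometry. Theorem \ref{two} shows that one is. The counterexamples of \cite{DKN} concern a fixed frequency, whereas ours hold at all frequencies at once. They use the classical fact that a word in two matrices of $SL_2$ and its reversal have the same trace \cite{Ho}, together with a matrix identity behind that fact.

Our coefficients are smooth, and we prove no stability estimate. We do not know whether compactness is needed in (iii), or whether Theorem \ref{two} has a simply connected analogue.

Section \ref{sec2} sets up the direct problem. Section \ref{sec3} reduces (A) to (B), solves (B), and completes the proof of Theorem \ref{main}. Section \ref{sec4} treats the gauge and the counterexamples.

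\section{Functional framework}\label{sec2}

\subsection{Spectral theory and Sobolev spaces}
The operator \eqref{L} is essentially self-adjoint on $C_c^\infty(M)$ \cite{Sh}. We write $\Pi(d\lambda)$ for its spectral measure. Let $H^s$, $s\in\R$, be the Hilbert scale with norms $\|(1+\cL)^{s/2}u\|_{L^2}$, and put $H^\infty=\bigcap H^s$ and $H^{-\infty}=\bigcup H^s$. The bracket $\ip{\cdot}{\cdot}$ extends the inner product of $L^2(\mu)$ and is linear in the first entry. By elliptic regularity, $C_c^\infty(M)\subset H^\infty\subset C^\infty(M)$, and compactly supported distributions belong to $H^{-\infty}$.

Waves have finite speed of propagation \cite{Ch}. If $F$ has compact support, then $\cos(t\sqrt\cL)F$ is supported within distance $|t|$ of $\supp F$. For small $|t|$ it depends only on the coefficients near $\supp F$.

Let $\cD_x\subset H^{-\infty}$ consist of the elements $F$ given by finite sums
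\[
\ip uF=\sum_\alpha c_\alpha\,\partial^\alpha u(x),\qquad u\in H^\infty ,
\]
and let $\delta_x\in\cD_x$ correspond to $u(x)$. For $x\in O$ this formula identifies the spaces $\cD_x$ of $M_1$ and $M_2$. If $\cL_1\sim_x\cL_2$, then $\cL_1F=\cL_2F$ for $F\in\cD_x$, and we simply write $\cL F$. The kernel of an operator $T$ is $\ip{T\delta_y}{\delta_x}$. Knowing its Taylor series at $(x,y)$ is the same as knowing $\ip{TF'}F$ for all $F\in\cD_x$ and $F'\in\cD_y$.

\subsection{The heat semigroup and the fractional operator}
For $F,F'\in H^{-\infty}$, the function $t\mapsto\ip{e^{-t\cL}F'}F$ is holomorphic for $\operatorname{Re}t>0$. It is bounded on each half-plane $\operatorname{Re}t\geq t_0>0$. The spectral theorem gives
\begin{equation}\label{bal}
\cL^a=\frac1{\Gamma(-a)}\int_0^\infty(e^{-t\cL}-1)\,\frac{dt}{t^{1+a}} .
\end{equation}

\begin{Lemma}\label{decay}
Let $F,F'$ be distributions with disjoint compact supports, and put $\varphi(t)=\ip{e^{-t\cL}F'}F$. Then $|\varphi(t)|\le Ce^{-\epsilon/t}$ for some $\epsilon>0$ and all $t>0$. The distribution $\cL^aF'$ is smooth outside $\supp F'$, and
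\begin{equation}\label{mom}
\ip{\cL^aF'}{\cL^kF}=\frac1{\Gamma(-a-k)}\int_0^\infty\varphi(t)\,\frac{dt}{t^{1+a+k}},\qquad k=0,1,2,\dots
\end{equation}
The factor $\cL^k$ may equally be placed on $F'$.

If $\cL_1=\cL_2$ and $\mu_1=\mu_2$ near $p$, then the kernel of $\cL_1^a-\cL_2^a$ extends smoothly across the diagonal near $(p,p)$. For $F,F'\in\cD_p$, the bound and \eqref{mom} then hold with $\cL_1^a-\cL_2^a$ and $e^{-t\cL_1}-e^{-t\cL_2}$ in place of $\cL^a$ and $e^{-t\cL}$.
\end{Lemma}

\begin{proof}
Choose an integer $m$ with $F,F'\in H^{-m}$. The distribution $\omega(r)=\ip{\cos(r\sqrt\cL)F'}F$ equals $(1-\partial_r^2)^m\omega_0$ for a bounded function $\omega_0$. By finite propagation speed it vanishes for $|r|<d$, where $d>0$ is the distance between the supports. In
\[
\varphi(t)=(4\pi t)^{-1/2}\int_\R e^{-r^2/4t}\,\omega(r)\,dr,
\]
insert a cutoff that vanishes for $|r|<d/2$ and equals $1$ for $|r|>3d/4$, and integrate by parts. This gives the bound for $t\le1$. For $t\geq1$ the function $\varphi$ is bounded. The constants depend only on $m$, a lower bound for $d$, and the norms of $F,F'$ in $H^{-m}$.

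For smooth $F$, formula \eqref{bal} gives \eqref{mom} with $k=0$. By the bound just proved, the right side with $F=\delta_x$ can be differentiated in $x$ under the integral. Thus $\cL^aF'$ is smooth outside $\supp F'$, and the formula holds for all $F$. Replacing $F$ or $F'$ by its image under $\cL^k$ replaces $\varphi$ by $(-1)^k\varphi^{(k)}$, which satisfies the same type of bound. Integrating by parts $k$ times gives \eqref{mom}.

In the last assertion, the difference of the two distributions $\omega$ vanishes near $r=0$, uniformly for point sources near $p$. The same proof applies.
\end{proof}

\subsection{The Dirichlet problem}
Let $\widetilde H^a(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^a$. It embeds compactly in $L^2(\Omega)$, because $\Omega$ is bounded. On this space put
\[
B(w,v)=\ip{\cL^aw}v+\int_\Omega Vw\bar v\,d\mu .
\]
Our standing assumption is that $B(w,\cdot)=0$ implies $w=0$. By the Fredholm alternative, the problems associated with $B$ and its adjoint are uniquely solvable.

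Let $F'$ be a distribution with compact support in $\Omega_e$. Then $\cL^aF'$ is smooth near $\overline\Omega$, and the solution of \eqref{ext} with exterior value $F'$ is
\[
u_{F'}=F'+w_{F'},\qquad B(w_{F'},v)=-\ip{\cL^aF'}v\quad\text{for all }v\in\widetilde H^a(\Omega),
\]
with $w_{F'}\in\widetilde H^a(\Omega)$. Thus $\Lambda(x,y)=\cL^a\delta_y(x)+\cL^aw_{\delta_y}(x)$. The second term is smooth on $\Omega_e\times\Omega_e$. Together with Lemma \ref{decay}, this proves the smoothness statements in the introduction.

We will need the following identity. Given $t>0$ and $F\in H^{-\infty}$, let $v\in\widetilde H^a(\Omega)$ satisfy $B(w,v)=\ip w{e^{-t\cL}F}$ for all $w\in\widetilde H^a(\Omega)$. Taking $w=w_{F'}$ gives
\begin{equation}\label{dual}
\ip{e^{-t\cL}u_{F'}}F=\ip{F'}h,\qquad h=e^{-t\cL}F-\cL^av .
\end{equation}
The function $h$ is smooth in $\Omega_e$ and does not depend on $F'$.

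\section{Inverse problems}\label{sec3}

\subsection{Nonlocal inverse problem}
Assume the hypotheses of Theorem \ref{main}. We first show that they imply the hypothesis of Theorem \ref{gelfand}.

\begin{Lemma}\label{moment}
Let $\varphi$ be real-analytic on $(0,\infty)$, with $|\varphi(t)|\le Ce^{-\epsilon/t}$. Suppose that for some $R>0$
\[
\Big|\int_0^\infty\varphi(t)\,\frac{dt}{t^{1+a+k}}\Big|\le CR^k,\qquad k=0,1,2,\dots
\]
Then $\varphi=0$.
\end{Lemma}

\begin{proof}
Put $\psi(\sigma)=\sigma^{a-1}\varphi(1/\sigma)$ for $\sigma>0$ and $\psi=0$ otherwise. The integrals above are the moments of $\psi$, and $e^{\epsilon\sigma/2}\psi\in L^1$. Hence the Fourier transform of $\psi$ is holomorphic in a strip and bounded on $\R$. Its Taylor series at $0$ extends it to an entire function bounded by $Ce^{R|\zeta|}$. By the Paley--Wiener theorem, $\psi(\sigma)=0$ for $\sigma>R$. So $\varphi$ vanishes on $(0,1/R)$, and by analyticity everywhere.
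\end{proof}

Call $(p,p)$ the \emph{measured pair} in cases (i) and (ii). In case (iii) the measured pairs are $(p_i,p_k)$ with $i<k$.

\begin{Proposition}\label{flow}
If $(x,y)$ is a measured pair and $F'\in\cD_y$, then
\begin{equation}\label{star}
e^{-t\cL_1}u^{(1)}_{F'}\sim_xe^{-t\cL_2}u^{(2)}_{F'}\qquad\text{for all }t>0 .
\end{equation}
In case {\rm(ii)} this also holds for $x=p$ and $F'=\delta_y$ with $y\in E\setminus\{p\}$.
\end{Proposition}

\begin{proof}
For $F\in\cD_x$ put
\[
\varphi(t)=\ip{e^{-t\cL_1}u^{(1)}_{F'}}F-\ip{e^{-t\cL_2}u^{(2)}_{F'}}F .
\]
Suppose first that $F'\in\cD_y$ with $y\ne x$, and that $\Lambda_1F'\sim_x\Lambda_2F'$. Since $\cL^kF\in\cD_x$, we have $\ip{\Lambda_1F'-\Lambda_2F'}{\cL^kF}=0$ for all $k$. By Lemma \ref{decay}, all moments of $\varphi$ in Lemma \ref{moment} vanish. Hence $\varphi=0$.

This proves case (iii). It also proves the last assertion, since $\Lambda_1(\cdot,y)-\Lambda_2(\cdot,y)$ is smooth near $p$ and vanishes on the thick set $E\setminus\{y\}$.

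In case (i), write $u^{(j)}_{F'}=F'+w^{(j)}_{F'}$. Apply the second part of Lemma \ref{decay} to $F'$ and the first part to $w^{(j)}_{F'}$. Again all moments vanish, and $\varphi=0$.

It remains to treat $F'\in\cD_p$ in case (ii). Fix $t>0$ and $F\in\cD_p$, and let $h_j$ be as in \eqref{dual}. What we have proved says that $h_1=h_2$ on $E\setminus\{p\}$. Thus $h_1\sim_ph_2$, and \eqref{dual} gives \eqref{star}.
\end{proof}

The flows in \eqref{star} involve the unknown functions $w^{(j)}_{F'}$. We remove them by differentiating in the source variable.

\begin{Proposition}\label{heat}
We have $H^{(1)}_t\sim_{(p,p)}H^{(2)}_t$ for all $t>0$.
\end{Proposition}

\begin{proof}
Let $(x,y)$ be a measured pair, $F\in\cD_x$ and $F'\in\cD_y$. Put
\[
\theta(t)=\ip{e^{-t\cL_1}F'}F-\ip{e^{-t\cL_2}F'}F .
\]
Fix $t>0$, let $v_j$ be the functions in \eqref{dual}, and put
\[
\varphi(\tau)=\ip{e^{-\tau\cL_1}F'}{v_1}-\ip{e^{-\tau\cL_2}F'}{v_2}.
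\]
Since $\supp v_j\subset\overline{\Omega_j}$, Lemma \ref{decay} applies to both terms. Use \eqref{star} with $\cL^kF'$ in place of $F'$. By \eqref{dual} and \eqref{mom} we obtain
\begin{equation}\label{sep}
\int_0^\infty\varphi(\tau)\,\frac{d\tau}{\tau^{1+a+k}}=\Gamma(-a-k)\,(-1)^k\theta^{(k)}(t),\qquad k\ge0 .
\end{equation}
Cauchy's estimate gives $|\theta^{(k)}(t)|\le C\,k!\,(2/t)^k$. Also
\[
|\Gamma(-a-k)|=\frac{|\Gamma(-a)|}{(1+a)\cdots(k+a)}\le\frac{|\Gamma(-a)|}{k!}.
\]
So the right side of \eqref{sep} is $O((2/t)^k)$, and Lemma \ref{moment} gives $\varphi=0$. Taking $k=0$ gives $\theta(t)=0$. Thus the heat kernels have the same Taylor series at each measured pair. This settles cases (i) and (ii).

In case (iii), fix $\lambda\geq0$. Let $\Pi_j$ be the orthogonal projection onto the finite dimensional space $\mathcal E_j=\ker(\cL_j-\lambda)$. By uniqueness of Dirichlet series and Hermitian symmetry,
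\begin{equation}\label{gram}
\ip{\Pi_1F'}{\Pi_1F}=\ip{\Pi_2F'}{\Pi_2F},\qquad F\in\cD_{p_i},\quad F'\in\cD_{p_k},\quad i\ne k .
\end{equation}
An eigenfunction that vanishes to infinite order at a point is zero \cite{Ar}. Hence $\Pi_j$ maps each $\cD_{p_i}$ onto $\mathcal E_j$. It follows from \eqref{gram} that $\Pi_1F=0$ if and only if $\Pi_2F=0$, for $F\in\cD_{p_i}$. We therefore have linear bijections
\[
T_i:\mathcal E_1\to\mathcal E_2,\qquad T_i\Pi_1F=\Pi_2F\quad(F\in\cD_{p_i}),
\]
and \eqref{gram} says that $T_i^*T_k=I$ for $i\neq k$. From $T_3^*T_1=T_3^*T_2=I$ we get $T_1=T_2$, and then $T_1^*T_1=I$. Thus \eqref{gram} also holds for $i=k=1$. Multiply by $e^{-t\lambda}$ and sum over the eigenvalues.
\end{proof}

\subsection{Local inverse problem}
We now prove Theorem \ref{gelfand}. We use two published results.

The first is Tataru's theorem \cite{Ta}, in the global form given in \cite{KKL,HLOS}. Suppose that a smooth solution of $(\partial_t^2+\cL)u=0$ on $(-T,T)\times M$ vanishes on $(-T,T)\times\omega$, where $\omega$ is open. Then it vanishes wherever $|t|+\operatorname{dist}(x,\omega)<T$.

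The second is the Carleman estimate for strong unique continuation \cite{Ar,EV}. Let $P$ be a second order elliptic operator near $0\in\R^{n+1}$, with smooth coefficients and real principal part. There are $R,C,\tau_0>0$ and a weight $\varrho$, with $C^{-1}|X|\le\varrho(X)\le C|X|$, such that
\begin{equation}\label{carl}
\|\varrho^{-\tau}v\|_{L^2}\le C\|\varrho^{-\tau}Pv\|_{L^2},\qquad\tau\geq\tau_0,\quad v\in C_c^\infty(\{0<|X|<R\}).
\end{equation}
By a cutoff argument, \eqref{carl} extends to $v\in C_c^\infty(\{|X|<R\})$ with $v\sim_00$.

The local part of the next proposition is Lebeau's theorem \cite{Le}. Since our operator has complex first order terms, we include a proof. It follows \cite{Ve} in using the polynomial kernels of Boman \cite{Bo}.

\begin{Proposition}[Unique continuation from a point]\label{ucp}
Let $u$ be a smooth solution of $(\partial_t^2+\cL)u=0$ on $(-T,T)\times M$. If $u(t,\cdot)\sim_p0$ for all $|t|<T$, then $u(t,x)=0$ whenever $|t|+\operatorname{dist}(x,p)<T$.
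\end{Proposition}

\begin{proof}
Use coordinates centered at $p$. Fix $T'<T$ and $0<\delta<T-T'$, and let $|t_0|\le T'$. Put $\phi_k(\zeta)=c_k(1-\zeta^2/\delta^2)^k$, normalized by $\int_{-\delta}^\delta\phi_k=1$, so that $c_k\le C\sqrt k$. For $|z|<\delta$ define
\[
v_k(z,x)=\int_{-\delta}^\delta u(t_0+t,x)\,\phi_k(t+\mathrm iz)\,dt .
\]
Then $v_k(0,x)\to u(t_0,x)$ locally uniformly, and $v_k$ vanishes to infinite order at $X=(z,x)=0$. With $P=-\partial_z^2+\cL$, integration by parts gives
\[
Pv_k=\big[u(t_0+t,x)\,\phi_k'(t+\mathrm iz)-\partial_tu(t_0+t,x)\,\phi_k(t+\mathrm iz)\big]_{t=-\delta}^{t=\delta}.
\]
We have $|1-(\pm\delta+\mathrm iz)^2/\delta^2|\le3|z|/\delta$. Hence, on a fixed ball about $0$,
\[
|Pv_k|\le C^k|z|^{k-1},\qquad|v_k|+|\nabla v_k|\le C^k .
\]
Here and below the constants do not depend on $k$ or $t_0$.

Apply \eqref{carl} to $\chi v_k$ with $\tau=k-1$, where $\chi$ is a fixed cutoff equal to $1$ near $0$. The right side is at most $C_1^k$. Therefore $\|v_k\|_{L^2(|X|<\rho)}\le C_2^k\rho^{k-1}$ for all small $\rho$. The trace inequality gives
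\[
\|v_k(0,\cdot)\|^2_{L^2(|x|<\rho/2)}\le C_\rho\|v_k\|_{L^2(|X|<\rho)}\|v_k\|_{H^1(|X|<\rho)}\le C_\rho C_3^k\rho^{k-1},
\]
with $C_3$ independent of $\rho$. Choose $\rho<1/C_3$ and let $k\to\infty$. We find that $u=0$ for $|t|\le T'$ and $|x|<\rho/2$. Apply Tataru's theorem and let $T'\to T$.
\end{proof}

For $\psi\in C_c^\infty(\R)$ write $S_\psi=\int\psi(t)\cos(t\sqrt\cL)\,dt$. This operator maps $H^{-\infty}$ to $H^\infty$.

\begin{Proposition}\label{dense}
Let $x\in M$.
\begin{enumerate}
\item[(a)] For $0<T\le\infty$, the functions $S_\psi F$ with $\psi\in C_c^\infty(-T,T)$ and $F\in\cD_x$ span a dense subspace of $L^2(B(x,T))$.
\item[(b)] If $u\in H^{-\infty}$ and $e^{-t\cL}u\sim_x0$ for all $t>0$, then $u=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) The functions are supported in the ball by finite propagation speed. Let $f\in L^2$ be orthogonal to all of them. Let $\psi_\epsilon$ be an even mollifier supported in $(-\epsilon,\epsilon)$. The smooth wave
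\[
u(t)=\cos(t\sqrt\cL)S_{\psi_\epsilon}f=S_{\psi_\epsilon(\cdot-t)}f
\]
satisfies $\ip{u(t)}F=0$ for $F\in\cD_x$ and $|t|<T-\epsilon$. Proposition \ref{ucp} gives $S_{\psi_\epsilon}f=0$ in $B(x,T-\epsilon)$. Letting $\epsilon\to0$ shows that $f=0$ in $B(x,T)$.

(b) For $F\in\cD_x$, the finite measure $e^{-\lambda}\ip{\Pi(d\lambda)u}F$ has zero Laplace transform, so it vanishes. Thus the smooth wave $\cos(t\sqrt\cL)e^{-\cL}u$ vanishes to infinite order at $x$ for every $t$. Proposition \ref{ucp} gives $e^{-\cL}u=0$, and hence $u=0$.
\end{proof}

Assume now the hypothesis of Theorem \ref{gelfand}. By uniqueness of the Laplace transform, the measures $\ip{\Pi^{(j)}(d\lambda)F'}F$, for $F,F'\in\cD_p$, do not depend on $j$. So the rule
\[
U:S^{(1)}_\psi F\longmapsto S^{(2)}_\psi F,\qquad\psi\in C_c^\infty(\R),\quad F\in\cD_p,
\]
preserves inner products. By Proposition \ref{dense}(a) it extends to a unitary operator $U:L^2(M_1)\to L^2(M_2)$.

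Multiplying $S_\psi$ by $\cos(t\sqrt\cL)$ replaces $\psi$ by the average of two translates. Thus $U$ intertwines the cosine families, and therefore $U\cL_1=\cL_2U$. In particular $U$ acts unitarily on the whole scale $H^s$. Letting $\psi$ tend to the Dirac mass gives $UF=F$ for $F\in\cD_p$. Equivalently,
\begin{equation}\label{jets}
Uu\sim_pu\qquad\text{for all }u\in H^\infty(M_1).
\end{equation}
Applying \eqref{jets} to $u$ and to $\cL_1u$ shows that $\cL_1\sim_p\cL_2$. In particular $g_1(p)=g_2(p)$.

Call $(x_1,x_2)\in M_1\times M_2$ a \emph{matched pair} if
\begin{equation}\label{match}
Uu\sim_{x_2}\kappa_0\,(u\circ\Phi_0^{-1})\qquad\text{for all }u\in H^\infty(M_1),
\end{equation}
where $\kappa_0$ is smooth with $\kappa_0(x_2)\ne0$, and $\Phi_0$ is a local diffeomorphism taking $x_1$ to $x_2$ whose differential at $x_1$ is an isometry. We have just shown that $(p,p)$ is matched. The next lemma converts this statement on Taylor series into a statement on balls.

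\begin{Lemma}\label{loc}
Let $(x_1,x_2)$ be matched, and put $r_j=\operatorname{dist}_{g_j}(x_j,\cdot)$. Then
\begin{equation}\label{rad}
Uf(r_1)=f(r_2)U\qquad\text{for all bounded Borel functions }f .
\end{equation}
Let $\rho$ be smaller than the injectivity radii at $x_1$ and $x_2$, and let $B_j=B(x_j,\rho)$. Then there are an isometry $\Phi:B_1\to B_2$ and a smooth nowhere vanishing $\kappa$ such that $Uu=\kappa\,(u\circ\Phi^{-1})$ for all $u\in L^2(B_1)$.
\end{Lemma}

\begin{proof}
By \eqref{match} and duality, $U\cD_{x_1}=\cD_{x_2}$. Since $US^{(1)}_\psi=S^{(2)}_\psi U$, Proposition \ref{dense}(a) shows that $U$ maps $L^2(B(x_1,T))$ onto $L^2(B(x_2,T))$ for every $T$. As $U$ is unitary, it intertwines the orthogonal projections onto these spaces. These are the spectral projections of multiplication by $r_j$, which proves \eqref{rad}.

Identify $B_1$ and $B_2$ with a Euclidean ball by normal coordinates $x=r\omega$, choosing the frames to correspond under $d\Phi_0$. Write $\mu_j=\Theta_j(x)\,dx$, and put
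\[
m_j(x)=\Theta_j(x)^{1/2}\exp\Big(\mathrm i\int_0^1b_j(sx)\cdot x\,ds\Big),\qquad J_ju=r^{(n-1)/2}m_ju .
\]
The function $m_j$ is smooth and nowhere zero. The map $J_j$ is unitary from $L^2(B_j,\mu_j)$ onto $L^2((0,\rho)\times S^{n-1},dr\,d\omega)$. By the Gauss lemma, away from the center,
\begin{equation}\label{comm}
[\cL_j,r]=-2\big(\partial_r+\mathrm ib_j(\partial_r)\big)-\partial_r\log(r^{n-1}\Theta_j)=-2J_j^{-1}\partial_rJ_j .
\end{equation}

Let $K=J_2UJ_1^{-1}$. By \eqref{rad} it commutes with functions of $r$. If $u\in C_c^\infty(B_1\setminus\{x_1\})$, then $Uu$ is smooth. By \eqref{rad} it has compact support in $B_2\setminus\{x_2\}$, and $U[\cL_1,r]u=[\cL_2,r]Uu$. Now \eqref{comm} gives
\[
K\partial_rv=\partial_rKv\qquad\text{for all }v\in C_c^\infty((0,\rho)\times S^{n-1}).
\]
Take $Y\in C^\infty(S^{n-1})$ and $\chi\in C_c^\infty(0,\rho)$ with $\chi=1$ on an interval $I$. On $I$ we have $\partial_rK(\chi\otimes Y)=K(\chi'\otimes Y)=0$. So $K(\chi\otimes Y)$ equals a function $K_0Y$ of $\omega$ alone on $I$. Because $K$ commutes with functions of $r$, this function does not depend on $\chi$ or $I$, and
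\[
K(f\otimes Y)=f\otimes K_0Y\qquad\text{for all }f\in L^2(0,\rho).
\]

To find $K_0$, let $Y$ be the restriction to the sphere of a homogeneous polynomial of degree $l$. Let $\chi\in C_c^\infty([0,\rho))$ equal $1$ near $0$. Then $u=\chi(r)r^lY/m_1$ belongs to $C_c^\infty(B_1)$, and
\[
Uu=\chi(r)\,r^l\,K_0Y/m_2 .
\]
On the other hand, \eqref{match} gives $Uu=\kappa_0(0)m_1(0)^{-1}r^lY+O(r^{l+1})$. Hence $K_0Y=\eta Y$ with $\eta=\kappa_0(0)m_2(0)/m_1(0)$, a constant independent of $Y$. Such $Y$ span a dense subspace, so $K=\eta I$.

In normal coordinates this means that $Uu=\eta\,(m_1/m_2)\,u$. Since $U\cL_1=\cL_2U$, the principal symbols agree in these coordinates. The identification of $B_1$ with $B_2$ is therefore an isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gelfand}]
Let $\mathcal R$ be the set of points of $M_1$ having a neighborhood $\omega$ such that $Uu=\kappa\,(u\circ\Phi^{-1})$ for $u\in L^2(\omega)$. Here $\Phi$ is an isometry of $\omega$ onto an open subset of $M_2$, and $\kappa$ is smooth and nowhere zero. The set $\mathcal R$ is open, and it contains $p$ by Lemma \ref{loc}.

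The germs of $\Phi$ and $\kappa$ are determined by $U$, so they fit together on $\mathcal R$. The map $\Phi$ is injective, because $U$ preserves orthogonality. For the same reason $U$ maps $L^2(M_1\setminus\omega)$ into $L^2(M_2\setminus\Phi(\omega))$. The formula for $Uu$ therefore holds on $\Phi(\omega)$ for every $u$. Thus $(x,\Phi(x))$ is matched for each $x\in\mathcal R$.

Let $x_k\in\mathcal R$ converge to $x$. Applying \eqref{rad} to the pair $(p,p)$ gives $\operatorname{dist}_{g_2}(\Phi(x_k),p)=\operatorname{dist}_{g_1}(x_k,p)$. By completeness the points $\Phi(x_k)$ stay in a compact set. So the injectivity radii at $x_k$ and $\Phi(x_k)$ have a positive lower bound, and Lemma \ref{loc} gives $x\in\mathcal R$.

By connectedness $\mathcal R=M_1$. A local isometry from a complete manifold to a connected manifold of the same dimension is onto. Hence $(\Phi,\kappa)$ is a gauge transformation, and it is trivial at $p$ by \eqref{jets}.
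\end{proof}

\subsection{Recovering the domain and the potential}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{heat} and Theorem \ref{gelfand} give a gauge transformation that is trivial at $p$. Let $U$ be the associated unitary operator.

Let $F'$ be any source for which \eqref{star} holds with $x=p$. By \eqref{jets},
\[
e^{-t\cL_2}\big(Uu^{(1)}_{F'}-u^{(2)}_{F'}\big)\sim_p0\qquad\text{for all }t>0 .
\]
Proposition \ref{dense}(b) gives $Uu^{(1)}_{F'}=u^{(2)}_{F'}$, that is,
\[
UF'-F'=w^{(2)}_{F'}-Uw^{(1)}_{F'} .
\]
The left side is supported in at most two points, and the right side belongs to $L^2$. Both sides therefore vanish. Taking $F'=\delta_y$ shows that $\Phi$ fixes the points of $E$ in case (ii), and $p_2,p_3$ in case (iii). Put $q=p$ in cases (i) and (ii), and $q=p_2$ in case (iii). We have also shown that
\begin{equation}\label{w}
Uu^{(1)}_{F'}=u^{(2)}_{F'},\qquad Uw^{(1)}_{F'}=w^{(2)}_{F'}\qquad\text{for all }F'\in\cD_q .
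\end{equation}

We claim that $\{w^{(j)}_{F'}:F'\in\cD_q\}$ is dense in $L^2(\Omega_j)$. Drop the index, and suppose that $h\in L^2(\Omega)$ is orthogonal to this space. Let $v\in\widetilde H^a(\Omega)$ satisfy $B(w,v)=\ip wh$ for all $w\in\widetilde H^a(\Omega)$. Then
\[
\ip{\cL^aF'}v=-B(w_{F'},v)=0\qquad\text{for all }F'\in\cD_q .
\]
Replace $F'$ by $\cL^kF'$. Lemmas \ref{decay} and \ref{moment} give $e^{-t\cL}v\sim_q0$ for all $t>0$. By Proposition \ref{dense}(b) we have $v=0$, and hence $h=0$.

The claim and \eqref{w} give $L^2(\Phi(\Omega_1))=L^2(\Omega_2)$. The open sets $\Phi(\Omega_1)$ and $\Omega_2$ thus have the same closure. Each is the interior of its closure, so they are equal.

Finally, \eqref{w} shows that $u^{(2)}_{F'}$ solves the equation in $\Omega_2$ with each of the potentials $V_2$ and $V_1\circ\Phi^{-1}$. Thus $(V_2-V_1\circ\Phi^{-1})w^{(2)}_{F'}=0$ for all $F'\in\cD_q$. By density the potentials agree.
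\end{proof}

\section{Gauge invariance and nonuniqueness}\label{sec4}

\subsection{The gauge}
Let $(\Phi,\kappa)$ be a gauge transformation with $\Phi(\Omega_1)=\Omega_2$ and $V_1=V_2\circ\Phi$. The operator $U$ intertwines the fractional powers and maps $\widetilde H^a(\Omega_1)$ onto $\widetilde H^a(\Omega_2)$. Also $\delta_{\Phi(y)}=\overline{\kappa(\Phi(y))}\,U\delta_y$. Hence
\[
\Lambda_2(\Phi(x),\Phi(y))=\kappa(\Phi(x))\,\Lambda_1(x,y)\,\overline{\kappa(\Phi(y))}.
\]
If $\Phi=\mathrm{id}$ and $\kappa=1$ near the observation points, the data are unchanged. So the gauge cannot be removed from Theorem \ref{main}.

\subsection{Two disjoint open sets}
The examples are warped products whose profiles are assembled from two blocks. The following identity lets us rearrange the blocks without changing the data.

\begin{Lemma}\label{alg}
For $\mathsf A,\mathsf B\in SL_2(\R)$ put
\begin{align*}
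X_1&=\mathsf{BA},& Y_1&=\mathsf{AAB}\,(\mathsf{AB})\,\mathsf{BAA},\\
X_2&=\mathsf{AB},& Y_2&=\mathsf{AAB}\,(\mathsf{BA})\,\mathsf{BAA}.
\end{align*}
Then $X_1^{-1}-Y_1=X_2^{-1}-Y_2$.
\end{Lemma}

\begin{proof}
Let $\mathsf C=\mathsf{AB}-\mathsf{BA}$ and $s=\operatorname{tr}\mathsf A$. Since $\mathsf A^2=s\mathsf A-I$,
\[
\mathsf{ACA}=(s\mathsf A-I)\mathsf{BA}-\mathsf{AB}(s\mathsf A-I)=\mathsf C .
\]
In the same way $\mathsf{BCB}=\mathsf C$. Therefore $Y_1-Y_2=\mathsf{AAB}\,\mathsf C\,\mathsf{BAA}=\mathsf C$. Next, $X^{-1}=(\operatorname{tr}X)I-X$ for $X\in SL_2$, and $\operatorname{tr}X_1=\operatorname{tr}X_2$. So $X_1^{-1}-X_2^{-1}=X_2-X_1=\mathsf C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
\emph{Step 1: the metrics.} By a bump on $(s,s')$ we mean the function $\delta\exp(-1/((x-s)(s'-x)))$, extended by zero, where $\delta>0$ is small. Choose three bumps $\alpha,\beta,\gamma$ supported in $(0,1)$, with supports of different lengths. Require that $\supp\alpha$ lie strictly to the left of $\supp\beta$. Define two profiles on $[0,1]$ by
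\[
A=1+\alpha+\beta,\qquad B=1+\gamma .
\]
Both equal $1$ within some distance $2\epsilon>0$ of the endpoints.

Let $f_1,f_2$ be the smooth functions on $\R/10\mathbb Z$ obtained by placing ten profiles from left to right, starting at $x=0$, according to the words
\begin{equation}\label{words}
f_1:\ AB\ \ AAB\,BA\,BAA,\qquad\qquad f_2:\ BA\ \ AAB\,AB\,BAA .
\end{equation}
On $M=(\R/10\mathbb Z)\times N$ set
\[
g_j=dx^2+f_j(x)^2g_N,\qquad W=\{|x|<\epsilon\},\qquad\widetilde W=\{|x-2|<\epsilon\}.
\]
The metrics agree on $W\cup\widetilde W$. They tend to the flat product metric in $C^\infty$ as $\delta\to0$.

\emph{Step 2: the data agree.} Let $\lambda>0$, and let $Z$ be an eigenfunction of $-\Delta_N$ with eigenvalue $\nu$. If $N$ is a ball, impose the Dirichlet condition. For functions $v(x)Z$, the equation $(-\Delta_{g_j}+\lambda)(vZ)=0$ reads
\[
(f_j^{n-1}v')'=f_j^{n-1}(\nu f_j^{-2}+\lambda)v .
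\]
The associated system for $\mathbf v=(v,f_j^{n-1}v')^\top$ has trace zero, so its transfer matrices lie in $SL_2(\R)$. Let $\mathsf A,\mathsf B$ be the transfer matrices across the profiles $A,B$. Matrices multiply in the order opposite to the letters. By \eqref{words}, the transfer matrix from $0$ to $2$ is $X_j$, and the one from $2$ to $10$ is $Y_j$, in the notation of Lemma \ref{alg}.

Let $D(s)$ be the transfer matrix over a signed length $s$ for the constant profile $1$. Take $|y|<\epsilon$ and $|x-2|<\epsilon$, and let $v_j$ be the periodic Green function with pole at $y$. Then
\[
\mathbf v_j(y+)=D(y)X_j^{-1}D(x-2)^{-1}\mathbf v_j(x),\qquad
\mathbf v_j(y-)=D(y)Y_jD(x-2)^{-1}\mathbf v_j(x).
\]
The jump condition at $y$ becomes
\[
D(y)\,(X_j^{-1}-Y_j)\,D(x-2)^{-1}\,\mathbf v_j(x)=(0,-1)^\top .
\]
The matrix $X_j^{-1}-Y_j$ is invertible, since there is no nonzero periodic solution for $\lambda>0$. By Lemma \ref{alg} it does not depend on $j$. Hence $v_1(x)=v_2(x)$.

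The functions $Z$ span a dense subspace of $L^2(N)$. It follows that $(-\Delta_{g_j}+\lambda)^{-1}f$ is independent of $j$ in $\widetilde W$, for all $f\in L^2(W)$. Thus, for $f'\in L^2(\widetilde W)$, the measures $\ip{\Pi^{(j)}(\cdot)f}{f'}$ have the same Stieltjes transform and are equal. This proves \eqref{same}.

\emph{Step 3: the metrics are not isometric.} Planes containing $\partial_x$ have sectional curvature $-f_j''/f_j$, and $f_j''$ has only isolated zeros inside a bump. So the support of the curvature tensor of $g_j$ is the union of the slabs $I\times N$, where $I$ runs over the supports of the bumps. For small $\delta$, slabs of types $\alpha,\beta,\gamma$ have three different volumes.

An isometry would map slabs to slabs of the same type. Two slabs are consecutive exactly when a component of the flat region touches both. The isometry would therefore preserve or reverse their cyclic order.

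In both metrics every $\alpha$ is immediately followed by $\beta$, while some $\alpha$ is immediately preceded by $\gamma$. So the order cannot be reversed. If it were preserved, the two words \eqref{words} would agree up to a cyclic shift. As cyclic words they are
\[
A^3BA^2B^2AB\qquad\text{and}\qquad A^3BAB^2A^2B .
\]
Each contains exactly one run $A^3$, and they differ after it. Hence there is no isometry.

\emph{Step 4: assertions {\rm(a)} and {\rm(b)}.} The heat and wave kernels agree by \eqref{same}. The fractional kernels then agree by \eqref{mom}.

For $n\geq3$, let $M'$ be the example of dimension $n-1$, and take its product with a circle. Step 3 still applies. Let $J,J'$ be open arcs of the circle with disjoint closures, and put $\Omega=M'\times J$ and $V=0$. The projections $\Pi^{(j)}_\lambda$ onto the eigenspaces of $M'$ commute with the exterior problem. Therefore
\[
\Lambda_j(h\otimes h')=\sum_\lambda\Pi_\lambda^{(j)}h\otimes\Lambda^\lambda h' ,
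\]
where $\Lambda^\lambda$ is the exterior map of $(\lambda-\partial_\theta^2)^a$ for the arc $J$. By \eqref{same}, $\Lambda_1=\Lambda_2$ between $W\times J'$ and $\widetilde W\times J'$.

For (b), extend a smooth boundary source, compactly supported in $\R\times(W\cap\partial M)$, to a smooth function $h$ compactly supported in $\R\times W$. The source $G=(\partial_t^2-\Delta_{g_j})h$ does not depend on $j$. The wave with this boundary value and zero past is
\[
h(t)-\int_{-\infty}^t\frac{\sin((t-s)\sqrt{-\Delta_{g_j}})}{\sqrt{-\Delta_{g_j}}}\,G(s)\,ds .
\]
By \eqref{same} it is independent of $j$ in $\widetilde W$, and so is its normal derivative on $\widetilde W\cap\partial M$.
\end{proof}

\begin{Remark}
By unique continuation, the functions $(\Pi^{(j)}_\lambda f)|_{\widetilde W}$, $f\in L^2(W)$, are exactly the restrictions to $\widetilde W$ of the eigenfunctions with eigenvalue $\lambda$, and restriction is injective. So the two tori are isospectral, and their eigenspaces have the same restrictions to $\widetilde W$. Diagonalizing the two inner products simultaneously on each of these spaces gives orthogonal eigenbases that agree on $\widetilde W$. Thus the normalization in Theorem \ref{gelfand} is essential. It also follows that the geometric hypothesis in the theorem of \cite{FKU1} on unnormalized spectral data cannot simply be dropped.
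\end{Remark}

\subsection{Hypersurfaces}

\begin{Proposition}\label{hyp}
There are nonhomeomorphic closed flat manifolds of any dimension $n\ge2$, with a common Euclidean ball $O$ and a hyperplane section $E\subset O$, such that the kernels of $(-\Delta)^a$ agree at all $(x,y)\in O\times E$ with $x\ne y$.
\end{Proposition}

\begin{proof}
Let $M_1=\R^n/\mathbb Z^n$. Let $M_2=\R^n/G$, where $G$ is generated by the translations by $e_k$, $k\neq2$, and the map $x\mapsto(-x_1,x_2+1,x_3,\dots,x_n)$. This is the product of a Klein bottle and a torus, so it is not orientable. Let $O$ be a small ball about $0$, and let $E=O\cap\{y_1=0\}$.

For $y\in E$ the orbit $Gy$ is $y+\mathbb Z^n$. Each heat kernel is the sum of the Euclidean heat kernel over the orbit of $y$, so the two agree on $O\times E$. Now use \eqref{mom}.
\end{proof}

\end{document}
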